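\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CGE}{CGE}
\DeclareMathOperator{\capa}{cap}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{An elementary construction of the conformal growth process\\ of SLE excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pete and Wu proved that Poissonian aggregation of chordal $\SLE_\kappa$ arcs in the unit disk defines a M\"obius invariant growth process, aimed at all points at once, exactly when $\kappa<4$. We give a short proof. The threshold comes from It\^o's formula for a power of the sine, the change of target from Harnack's inequality, and the M\"obius invariance from uniqueness in law. We also give a short proof of their theorem that the aggregate has dimension $1+\kappa/8$.
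\end{abstract}

\section{Introduction}

In growth models of Hastings--Levitov type \cite{HL98}, a cluster is built by composing random conformal maps, one for each particle. Such models usually have a preferred point, at which the maps are normalized. Following a suggestion of Benjamini, Pete and Wu \cite{PW18} constructed a model whose law has no preferred point.

Its particles are chordal $\SLE_\kappa$ curves in the unit disk $\U$, with $\kappa\in[0,8)$. Write $\mu^\#(x,y)$ for the law of such a curve from $x$ to $y$. The \textbf{SLE excursion measure} is
\[
\mu=\iint_{\partial\U\times\partial\U}\mu^\#(x,y)\,\frac{dx\,dy}{\pi|x-y|^2}.
\]
Let $(\gamma_t,t\ge0)$ be a Poisson point process with intensity $\mu$. Fix a target $z\in\U$, and keep only the curves whose endpoints are at distance at least $r>0$; these arrive at a finite rate. Start from the domain $\U$. At each arrival, carry the curve into the current domain by the Riemann map that sends $0$ to $z$ with positive derivative, cut along it, and keep the component of $z$. Let $D^{z,r}_t$ be the domain left by the arrivals before time $t$. We give a new proof of the main result of \cite{PW18}.

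\begin{theorem}[Pete--Wu]\label{thm::main}
Fix $\kappa\in[0,8)$.
\begin{enumerate}
\item[(1)] Let $z\in\U$ and $r\to0$. If $\kappa<4$, then almost surely, for all $t$, the domains $D^{z,r}_t$ converge in the Carath\'eodory sense to a simply connected domain $D^z_t\ni z$. If $\kappa\ge4$, then almost surely, for all $t>0$, their conformal radii seen from $z$ tend to $0$.
\item[(2)] If $\kappa<4$, there is a decreasing process $(D_t,t\ge0)$ of open sets, called $\CGE_\kappa$, with the following properties. Each $z\in\U$ almost surely lies in every $D_t$, and its component has the law of $(D^z_t,t\ge0)$. The components of two given points agree until the points are disconnected, and then continue conditionally independently.
\item[(3)] For every M\"obius transformation $\varphi$ of $\U$, the process $(\varphi(D_t),t\ge0)$ has the law of $(D_t,t\ge0)$, without any change of time.
\end{enumerate}
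\end{theorem}

With a little more work we also recover the dimension of the aggregate.

\begin{theorem}[Pete--Wu]\label{thm::dim}
For $\kappa\in[0,4)$, the closure $\Gamma$ of $\bigcup_{t\ge0}\partial D^0_t$ almost surely has Hausdorff dimension $1+\kappa/8$.
\end{theorem}

Let us compare the proofs. In \cite[Sections 3.2--3.3]{PW18}, the threshold $\kappa=4$ is obtained from sharp asymptotics for the capacity of a small excursion. Those sections use a hypergeometric formula for the Laplace transform, continuity of SLE in $\kappa$ for the values where the formula degenerates, and boundary and interior hitting estimates for SLE. All of this is replaced here by the identity (\ref{eqn::sine}). For Theorem~\ref{thm::dim}, a tail bound on the disconnection time takes the place of the proof that the process leaves $\partial\U$ and is transient \cite[Lemmas 4.1--4.3, Corollary 4.4]{PW18}.

Several ideas are borrowed. The accumulated capacity as the criterion for existence, and the use of predictable M\"obius maps to change the target, come from \cite{PW18}, which builds on \cite{SW12,WW13}. Branching towards a countable dense set goes back to \cite{She09}. Lemma~\ref{lem::compose} is a quantitative form of the stability property in \cite[Section 4.3]{SW12}, and its telescoping proof is familiar from iteration theory; see \cite{CS19}. Powers of the sine are standard test functions for radial Bessel processes, and $\sin^{8/\kappa-1}$ is the angular factor in the one-point function of SLE \cite{RS05,Bef08}. What we add is the use of these test functions to locate the threshold, the Harnack argument for the change of target, the uniqueness statement of Proposition~\ref{prop::coupling}, and Lemma~\ref{lem::tail}. The Harnack and uniqueness arguments also give full proofs of two steps that \cite{PW18} treats as immediate from the construction.

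\bigskip
\noindent\textbf{Overview of the paper.} Section~\ref{s.prelim} proves two lemmas on conformal maps and states the facts we quote about SLE and Poisson processes. Section~\ref{s.construction} proves Theorem~\ref{thm::main}. Section~\ref{s.dim}, which is not needed for that theorem, proves Theorem~\ref{thm::dim}. Section~\ref{s.open} records a question.

\section{Preliminaries}\label{s.prelim}

\noindent\textbf{Notation.} For a simply connected domain $D\subset\U$ and $z\in D$, let $\Psi^z_D:\U\to D$ be the conformal bijection with $\Psi^z_D(0)=z$ and positive derivative at $0$. This derivative is the conformal radius $\CR(z;D)$. We identify a curve with its trace in $\U$. For an excursion $\gamma$ that avoids $0$, put $f_\gamma=\Psi^0_D$, where $D$ is the component of $0$ in $\U\setminus\gamma$, and $\capa(\gamma)=-\log f_\gamma'(0)$. We set $f_\emptyset=\mathrm{id}$.

\subsection{Conformal maps}

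Let $\LS$ be the set of univalent maps $f:\U\to\U$ with $f(0)=0$ and $f'(0)>0$. The quantity $c(f)=-\log f'(0)\ge0$ is additive under composition. Given maps $f_t\in\LS$ and a finite set $J=\{t_1<\dots<t_n\}$, write $F_J=f_{t_1}\circ\dots\circ f_{t_n}$.

\begin{lemma}\label{lem::compose}
Deleting a factor $f$ from a finite composition of maps in $\LS$ changes it by at most $2c(f)/(1-\rho)^2$ on $\{|u|\le\rho\}$, for any $\rho<1$.

Consequently, if $I\subset\mathbb R$ is countable and $\sum_{t\in I}c(f_t)<\infty$, then $F_J$ converges locally uniformly as finite sets $J$ increase to $I$. The limit $F_I\in\LS$ does not depend on the exhaustion, $c(F_I)=\sum_{t\in I}c(f_t)$, and for every $I'\subset I$,
\begin{equation}\label{eqn::delete}
\sup_{|u|\le\rho}|F_I(u)-F_{I'}(u)|\le\frac{2}{(1-\rho)^2}\sum_{t\in I\setminus I'}c(f_t).
\end{equation}
If $I'$ is an initial segment of $I$, then $F_I=F_{I'}\circ F_{I\setminus I'}$.
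\end{lemma}

\begin{proof}
By the Schwarz lemma and univalence, $f(u)=ue^{-p(u)}$ with $p$ holomorphic, $\Re p\ge0$ and $p(0)=c(f)$. The Herglotz representation gives
\[
|f(u)-u|\le|p(u)|\le \frac{2c(f)}{1-|u|}.
\]
Every map in $\LS$ sends the disk $\{|u|\le\rho\}$ into itself, and is $(1-\rho)^{-1}$-Lipschitz there by Cauchy's estimate. Hence $|g\circ f\circ h-g\circ h|\le2c(f)/(1-\rho)^2$ on this disk for all $g,h\in\LS$, which is the first claim.

Deleting factors one at a time gives (\ref{eqn::delete}) for finite sets, so $(F_J)$ is a Cauchy net. Its limit has derivative $\exp(-\sum_I c(f_t))>0$ at the origin, and is therefore univalent by Hurwitz's theorem. The other claims pass to the limit from finite sets.
\end{proof}

If $z\in D'\subset D$, the \textit{transition map} $(\Psi^z_D)^{-1}\circ\Psi^z_{D'}$ lies in $\LS$, and its value of $c$ is
\[
c_z(D,D'):=\log\frac{\CR(z;D)}{\CR(z;D')}.
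\]

\begin{lemma}\label{lem::harnack}
Let $O\subset\U$ be a domain and $z,w\in O$. There is $K=K(O,z,w)<\infty$ such that $c_w(D,D')\le K^2\,c_z(D,D')$ for all simply connected domains $D,D'$ with $O\subset D'\subset D\subset\U$.
\end{lemma}

\begin{proof}
The Green function satisfies $G_D(x,y)=-\log|x-y|+\log\CR(x;D)+o(1)$ as $y\to x$. Thus $h=G_D-G_{D'}$ is nonnegative on $O\times O$, is harmonic in each variable, and has $h(x,x)=c_x(D,D')$. If $K$ is the Harnack constant of the pair $z,w$ in $O$, then $h(w,w)\le Kh(w,z)\le K^2h(z,z)$.
\end{proof}

\subsection{Chordal SLE seen from the origin}

The measure $\mu$ is M\"obius invariant, because SLE is conformally invariant and M\"obius maps satisfy $|\varphi(x)-\varphi(y)|^2=|\varphi'(x)\varphi'(y)|\,|x-y|^2$.

The only other input from SLE in Theorem~\ref{thm::main} is the change from chordal to radial coordinates \cite[Theorem 3]{SW05}. Let $\gamma$ be a chordal $\SLE_\kappa$ from $x$ to $xe^{2i\theta}$, with $\theta\in(0,\pi)$, parameterized by capacity seen from $0$. Up to the time $T=\capa(\gamma)$ at which it reaches its endpoint or separates it from $0$, it is a radial $\SLE_\kappa(\kappa-6)$. Half the angle from the driving point to the force point solves
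\begin{equation}\label{eqn::sde}
d\Theta_t=\frac{\sqrt\kappa}{2}\,dB_t+\frac{\kappa-4}{4}\cot\Theta_t\,dt,\qquad\Theta_0=\theta,
\end{equation}
and $T$ is the exit time of $\Theta$ from $(0,\pi)$. Since $|x-xe^{2i\theta}|=2\sin\theta$, for measurable $h\ge0$ we have
\begin{equation}\label{eqn::mu}
\int h(\capa(\gamma))\,\mu[d\gamma]=\int_0^\pi\E_\theta[h(T)]\,\frac{d\theta}{\sin^2\theta}.
\end{equation}

\subsection{Poisson point processes}

Filtrations are complete and right-continuous. We write a point process as $(e_t,t\ge0)$, with $e_t=\emptyset$ for all but countably many $t$. Let $\nu$ be a $\sigma$-finite measure on a standard Borel space. An adapted point process is \textit{$(\LF_t)$-Poisson} with intensity $\nu$ if its atoms form a Poisson random measure with intensity $dt\otimes\nu$ and, for each $s$, the atoms after time $s$ are independent of $\LF_s$. By Watanabe's characterization \cite[Theorem II.4.8]{JS03}, this holds if and only if
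\begin{equation}\label{eqn::comp}
\E\sum_{t:\,e_t\ne\emptyset}H(t,e_t)=\E\int_0^\infty\!\!\int H(t,e)\,\nu[de]\,dt\qquad\text{for all predictable }H\ge0.
\end{equation}
We call an $(\LF_t)$-Poisson process with intensity $\mu$ a \textit{driver}. Two consequences of (\ref{eqn::comp}) will be used.
\begin{enumerate}
\item[(P1)] If $\xi^1,\dots,\xi^n$ are drivers, $j(t)$ is a predictable index, and $\varphi_t$ is a predictable M\"obius map of $\U$, then $(\varphi_t(\xi^{j(t)}_t),t\ge0)$ is a driver. To see this, apply (\ref{eqn::comp}) to $\xi^j$ and $1_{\{j(t)=j\}}H(t,\varphi_t(\cdot))$, use the invariance of $\mu$, and sum over $j$.
\item[(P2)] Countably many drivers, no two of which are ever non-empty at the same time, are independent. Indeed, they merge into one point process with marks $(k,\gamma)$, which satisfies (\ref{eqn::comp}) with $\nu=(\text{counting measure})\otimes\mu$. If the hypothesis holds only after a stopping time $\tau$, the same argument in the filtration $(\LF_{\tau+t})$ shows that, on $\{\tau<\infty\}$, the shifted drivers are independent of each other and of $\LF_\tau$.
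\end{enumerate}
We also use Campbell's theorem \cite[Section 3.2]{Kin93}. For $h\ge0$ and $t>0$, the sum $\Sigma=\sum_{s<t}h(e_s)$ is almost surely finite if $\int(h\wedge1)\,d\nu<\infty$, and almost surely infinite otherwise. In the first case, $\E[e^{\lambda\Sigma}]=\exp\big(t\int(e^{\lambda h}-1)\,d\nu\big)$ for $\lambda\in\mathbb R$.

\section{Construction of the growth process}\label{s.construction}

\subsection{The accumulated capacity}

\begin{proposition}\label{prop::threshold}
Let $(\gamma_t)$ be a driver and $X_t=\sum_{s<t}\capa(\gamma_s)$. For $t>0$, the sum $X_t$ is almost surely finite if $\kappa\in[0,4)$, and almost surely infinite if $\kappa\in[4,8)$.
\end{proposition}

\begin{proof}
By Campbell's theorem and (\ref{eqn::mu}), we must decide whether $\int_0^\pi\E_\theta[T\wedge1]\sin^{-2}\theta\,d\theta$ is finite. The generator of (\ref{eqn::sde}) is $L=\frac\kappa8\partial_\theta^2+\frac{\kappa-4}4\cot\theta\,\partial_\theta$, and differentiation gives
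\begin{equation}\label{eqn::sine}
L\sin^p\theta=-\frac p8\Big((8-\kappa-\kappa p)\cos^2\theta+\kappa\sin^2\theta\Big)\sin^{p-2}\theta.
\end{equation}
Let $T_n$ be the minimum of $n$ and the exit time of $\Theta$ from $(1/n,\pi-1/n)$, so that $T_n\uparrow T$.

If $0<\kappa<4$, choose $p$ with $1<p<\min(2,8/\kappa-1)$. Both coefficients in the bracket are positive and $\sin^{p-2}\theta\ge1$, so $L\sin^p\theta\le-b$ for some $b>0$. It\^o's formula gives $0\le\E_\theta[\sin^p\Theta_{T_n}]\le\sin^p\theta-b\,\E_\theta[T_n]$. Hence $\E_\theta[T]\le b^{-1}\sin^p\theta$, and the integral converges because $p>1$.

If $\kappa=0$, then $\cos\Theta_t=e^t\cos\theta$. So $T=-\log|\cos\theta|$, and the integral converges.

If $4\le\kappa<8$, take $p=1$, for which $L\sin\theta\ge-1$. Apply It\^o's formula at time $T_n\wedge1$ and let $n\to\infty$:
\[
\sin\theta\le\E_\theta[\sin\Theta_{T\wedge1}]+\E_\theta[T\wedge1]\le\PP_\theta[T>1]+\E_\theta[T\wedge1]\le2\,\E_\theta[T\wedge1].
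\]
The integral diverges because $\int_0^\pi d\theta/\sin\theta=\infty$.
\end{proof}

Call a family $(\gamma_t)$ of excursions \textit{admissible} if only countably many are non-empty, none passes through $0$, and $X_t<\infty$ for all $t$. For a bounded interval $I$, let $F_I$ be the composition of the maps $f_{\gamma_s}$, $s\in I$, given by Lemma~\ref{lem::compose}. The \textit{chain towards $z$ driven by $(\gamma_t)$} consists of the decreasing domains $D^z_t$ and the \textit{cuts} $\eta^z_t$ defined by
\begin{equation}\label{eqn::chain}
\Psi^z_{D^z_t}=\Psi^z_\U\circ F_{[0,t)},\qquad\eta^z_t=\Psi^z_{D^z_t}(\gamma_t).
\end{equation}
In particular, $\CR(z;D^z_t)=(1-|z|^2)e^{-X_t}$. By (\ref{eqn::delete}), the map $F_{[0,s)}$ tends to $F_{[0,t)}$ as $s\uparrow t$, and to $F_{[0,t)}\circ f_{\gamma_t}$ as $s\downarrow t$. Carath\'eodory's kernel theorem \cite[Theorem 1.8]{Pom92} translates these limits as follows:
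\begin{align}
&D^z_t\text{ is the component of }z\text{ in the interior of }\textstyle\bigcap_{s<t}D^z_s\quad(t>0),\label{eqn::left}\\
&D^z_{t+}:=\textstyle\bigcup_{s>t}D^z_s\text{ is the component of }z\text{ in }D^z_t\setminus\eta^z_t.\label{eqn::right}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm::main}, Item (1)]
We have $D^{z,r}_t=\Psi^z_\U\circ F_J(\U)$, where $J$ is the finite set of retained arrival times in $[0,t)$. As $r\downarrow0$, these sets exhaust the arrival times in $[0,t)$. If $\kappa<4$, the driver is almost surely admissible, and Lemma~\ref{lem::compose} gives convergence to (\ref{eqn::chain}). If $\kappa\ge4$, then $c(F_J)\uparrow X_t=\infty$.
\end{proof}

From now on $\kappa<4$, so every driver is almost surely admissible.

\subsection{Changing the target}

The next lemma is deterministic.

\begin{lemma}\label{lem::target}
Let $(D^z_t,\eta^z_t)$ and $(D^w_t,\eta^w_t)$ be the chains towards $z$ and $w$ driven by admissible families $(\gamma^z_t)$ and $(\gamma^w_t)$. Put $I=\{t:w\in D^z_t\}$, and suppose that
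\[
\Psi^w_{D^z_t}(\gamma^w_t)=\eta^z_t\qquad\text{for all }t\in I.
\]
Then $D^w_t=D^z_t$ and $\eta^w_t=\eta^z_t$ for $t\in I$, while $D^w_t\cap D^z_t=\emptyset$ for $t\notin I$.
\end{lemma}

\begin{proof}
Fix $t\in I$ and a finite set $J=\{t_1<\dots<t_n\}\subset[0,t)$. Consider the domains
\[
\U\supset D^z_{t_1}\supset D^z_{t_1+}\supset D^z_{t_2}\supset\dots\supset D^z_{t_n+}\supset D^z_t,
\]
all of which contain $w$. By (\ref{eqn::right}) and the hypothesis, the transition map at $w$ from $D^z_{t_i}$ to $D^z_{t_i+}$ is $f_{\gamma^w_{t_i}}$. Writing $g_0,\dots,g_n\in\LS$ for the transition maps at $w$ across the other $n+1$ steps, we get
\[
\Psi^w_{D^z_t}=\Psi^w_\U\circ g_0\circ f_{\gamma^w_{t_1}}\circ g_1\circ\dots\circ f_{\gamma^w_{t_n}}\circ g_n.
\]
Seen from $z$, these other steps account for exactly the capacity of the curves outside $J$. Lemma~\ref{lem::harnack} with $O=D^z_t$ therefore gives
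\[
\sum_{i=0}^nc(g_i)\le K^2\sum_{s\in[0,t)\setminus J}\capa(\gamma^z_s),
\]
with $K$ independent of $J$. The right side tends to $0$ as $J$ exhausts the arrival times in $[0,t)$, which are the same for both families. By Lemma~\ref{lem::compose}, we may delete all the $g_i$ in the limit. What remains converges to $\Psi^w_{D^w_t}$, by (\ref{eqn::chain}). Thus $D^z_t=D^w_t$, and then $\eta^z_t=\eta^w_t$ by the hypothesis.

The set $I$ is an interval containing $0$. If $I=[0,\tau)$ with $\tau<\infty$, then $D^z_\tau$ and $D^w_\tau$ are components of the same open set, by (\ref{eqn::left}). If $I=[0,\tau]$, then $D^z_{\tau+}$ and $D^w_{\tau+}$ are components of the same open set, by (\ref{eqn::right}). In both cases only the second component contains $w$. So the two are disjoint, and so are all later domains.
\end{proof}

\subsection{The process targeted at all points}

Let $Z\subset\U$ be finite or countable. A \textit{branching family on $Z$} is a family of drivers $(\gamma^z)_{z\in Z}$, in a common filtration, whose chains towards the respective points $z$ have the following property. Almost surely, for all $z,w\in Z$ and all $t$, either
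\begin{enumerate}
\item[(a)] $D^z_t=D^w_t$ and $\eta^z_t=\eta^w_t$; or
\item[(b)] $D^z_t\cap D^w_t=\emptyset$, and at most one of $\eta^z_t,\eta^w_t$ is non-empty.
\end{enumerate}
This definition involves no ordering of $Z$.

\begin{proposition}\label{prop::coupling}
A branching family on $Z$ exists, and its law is unique.
\end{proposition}

\begin{proof}
Enumerate $Z=\{z_1,z_2,\dots\}$, and write the superscript $k$ for $z_k$. Say that $k$ \textit{leads} at time $t$ if $z_k\notin D^j_t$ for all $j<k$. Both claims rest on the recursion
\begin{equation}\label{eqn::recursion}
\gamma^k_t=\begin{cases}\xi^k_t&\text{if $k$ leads at time $t$},\\[2pt]
\big(\Psi^{z_k}_{D^j_t}\big)^{-1}\circ\Psi^{z_j}_{D^j_t}\,(\gamma^j_t)&\text{if $j<k$ is the least index with }z_k\in D^j_t.\end{cases}
\end{equation}

First, we prove existence. Take independent drivers $\xi^1,\xi^2,\dots$, and define $\gamma^k$ by (\ref{eqn::recursion}). Suppose that $\gamma^1,\dots,\gamma^{k-1}$ form a branching family. The maps $\Psi^{z_j}_{D^j_t}$, $j<k$, are adapted and left-continuous in $t$, hence predictable. They determine, measurably, which case of (\ref{eqn::recursion}) applies and which M\"obius map is used. So $\gamma^k$ is a driver by (P1).

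By (a), all the domains $D^j_t$ with $j<k$ that contain $z_k$ are equal and have the same cut. Hence Lemma~\ref{lem::target} applies to the pair $(z_j,z_k)$ for every $j<k$. It shows that at each time either (a) holds or the two domains are disjoint. Finally, among the indices sharing a domain at time $t$, the least one, say $i$, leads, so this domain is cut only if $\xi^i_t\ne\emptyset$. Independent drivers have no common arrival times, so (b) holds for disjoint domains. This completes the induction.

Second, we prove uniqueness. Given a branching family $(\gamma^k)$, enlarge the space and the filtration by drivers $\zeta^1,\zeta^2,\dots$, independent of each other and of the original filtration. Put $\xi^k_t=\gamma^k_t$ if $k$ leads at time $t$, and $\xi^k_t=\zeta^k_t$ otherwise. Each $\xi^k$ is a driver by (P1). Distinct leaders have distinct domains, so by (b) no two of the $\xi^k$ are non-empty at the same time. By (P2) they are independent. By (a), the family $(\gamma^k)$ satisfies (\ref{eqn::recursion}). It is therefore the same function of independent drivers as the family constructed above.
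\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}, Items (2) and (3)]
Take a branching family on a countable dense set $Z$, and put $D_t=\bigcup_{z\in Z}D^z_t$. By (a) and (b), the sets $D^z_t$ are the components of $D_t$.

The law of $(D_t,t\ge0)$ does not depend on $Z$. Indeed, let $Z'$ be another countable dense set. A branching family on $Z\cup Z'$ restricts to branching families on $Z$ and on $Z'$. Each of its domains is open and so meets both $Z$ and $Z'$. The two restrictions therefore define the same sets $D_t$, and uniqueness in law gives the claim.

Given $z,w\in\U$, we may thus assume that $z,w\in Z$. Then the component of $z$ is a chain with a Poisson driver, as in Item (1). The components of $z$ and $w$ agree before the stopping time $\tau=\inf\{t:w\notin D^z_t\}$. On $\{\tau<\infty\}$, by (b) and (P2), their drivers after $\tau$ are independent of each other and of $\LF_\tau$. By Lemma~\ref{lem::compose}, $(D^z_{\tau+t},t>0)$ is the image under $\Psi^z_{D^z_{\tau+}}$ of the chain towards $0$ driven by $(\gamma^z_{\tau+t},t>0)$, and likewise for $w$. This proves Item (2).

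Let $\varphi$ be a M\"obius map of $\U$, and let $R_z$ be the rotation by $\arg\varphi'(z)$. Then
\[
\Psi^{\varphi(z)}_\U=\varphi\circ\Psi^z_\U\circ R_z^{-1},\qquad f_{R_z\gamma}=R_z\circ f_\gamma\circ R_z^{-1}.
\]
So the chain towards $\varphi(z)$ with driver $R_z\gamma^z$ has domains $\varphi(D^z_t)$ and cuts $\varphi(\eta^z_t)$. These drivers form a branching family on the dense set $\varphi(Z)$, and the union of its domains is $\varphi(D_t)$. This proves Item (3).
\end{proof}

\section{The dimension of the aggregate}\label{s.dim}

\subsection{Estimates on the capacity and the disconnection time}

Put $\Lambda(\lambda)=\int(e^{\lambda\capa(\gamma)}-1)\,\mu[d\gamma]$, so that $\E[e^{\lambda X_t}]=e^{t\Lambda(\lambda)}$.

\begin{lemma}\label{lem::moment}
We have $\Lambda(\lambda)<\infty$ for $0<\lambda<1-\kappa/8$.
\end{lemma}

\begin{proof}
For $\kappa=0$, insert $e^{\lambda T}=|\cos\theta|^{-\lambda}$ in (\ref{eqn::mu}). For $\kappa>0$, take $p$, $b$ and $T_n$ from the proof of Proposition~\ref{prop::threshold}, and let $q=8/\kappa-1>p$. By (\ref{eqn::sine}), $L\sin^q\theta=-(1-\kappa/8)\sin^q\theta$. For $M$ large, the function $V=\sin^p+M\sin^q$ satisfies
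\[
(L+\lambda)V\le-b+\lambda\sin^p\theta-M(1-\kappa/8-\lambda)\sin^q\theta\le-b/2,
\]
because $\sin\theta$ is bounded below on the set where $\lambda\sin^p\theta>b/2$. Applying It\^o's formula to $e^{\lambda t}V(\Theta_t)$ at time $T_n$ and letting $n\to\infty$, we obtain
\[
\frac{b}{2\lambda}\,\E_\theta[e^{\lambda T}-1]\le V(\theta)\le(1+M)\sin^p\theta.
\]
The claim follows from (\ref{eqn::mu}), since $p>1$.
\end{proof}

\begin{lemma}\label{lem::tail}
For all $\delta,A>0$ there is $C<\infty$ such that $\PP[z\in D^0_t]\le Ce^{-At}$ whenever $\delta\le|z|<1$ and $t\ge0$.
\end{lemma}

\begin{proof}
First, let $\sigma(a)=\mu[\gamma\text{ separates }0\text{ from }a]$. We claim that $\sigma(a)\to\infty$ as $|a|\to1$. By M\"obius invariance, $\sigma(a)$ is the mass of the curves that separate $-x$ from $x$, where $x=x(|a|)\in(0,1)$ tends to $1$. For $\kappa\le4$ the curves are simple crosscuts \cite{RS05}. A crosscut from the open upper half-circle to the open lower half-circle separates $-x$ from $x$ for all $x$ close to $1$. Such crosscuts have infinite mass, since $\int_0^1\!\int_0^1(u+v)^{-2}\,du\,dv=\infty$. Fatou's lemma proves the claim.

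Second, while $z\in D^0_s$, put $a_s=F_{[0,s)}^{-1}(z)$. Koebe's growth theorem gives $\delta\le|z|\le e^{-X_s}(1-|a_s|)^{-2}$. Hence there is $M=M(\delta,A)$ such that $\sigma(a_s)\ge2A$ whenever $X_s\ge M$ and $z\in D^0_s$. If $\gamma_s$ separates $0$ from $a_s$, then $z\notin D^0_{s+}$. Set $Q(s)=\PP[X_{t/2}\ge M,\ z\in D^0_s]$. By (\ref{eqn::comp}), for $t/2\le u<v$,
\[
Q(u)-Q(v)\ge2A\int_u^vQ(s)\,ds\ge2A(v-u)\,Q(v).
\]
Splitting $[t/2,t]$ into $n$ equal parts gives $Q(t)\le(1+At/n)^{-n}$ for every $n$, and so $Q(t)\le e^{-At}$.

Finally, $\PP[X_{t/2}<M]\le e^{\beta M}e^{t\Lambda(-\beta)/2}$ for $\beta>0$. Since $\mu$ has infinite mass, $\Lambda(-\beta)\to-\infty$ as $\beta\to\infty$. Choosing $\beta$ with $\Lambda(-\beta)\le-2A$ proves the lemma with $C=1+e^{\beta M}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm::dim}}

The first moment argument and the lower bound follow \cite{PW18}. The difference is that we let the time horizon grow as the scale shrinks.

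\begin{proof}[Proof of Theorem~\ref{thm::dim}, Upper bound]
Fix $\delta,\alpha>0$ and $0<\lambda<1-\kappa/8$. Let $B$ be an open disk of radius $\eps<1$ whose center $z$ satisfies $\delta\le|z|\le1-\delta$. Put $t=\alpha\log(1/\eps)$, and take a branching family on $\{0,z\}$.

Suppose that $B\subset D^z_t$ and $z\notin D^0_t$. For $s\le t$, the disk $B$ lies in $D^z_s$, which is equal to or disjoint from $D^0_s$. For $s\ge t$, it is disjoint from $D^0_s$. So $B$ misses every $\partial D^0_s$ and, being open, it misses $\Gamma$. On the other hand, $B\not\subset D^z_t$ implies $\CR(z;D^z_t)\le4\eps$ by Koebe's quarter theorem, and hence $e^{X_t}\ge\delta/(4\eps)$. Markov's inequality and Lemmas~\ref{lem::moment} and~\ref{lem::tail}, with $A=1/\alpha$, now give
\[
\PP[B\cap\Gamma\ne\emptyset]\le(4\eps/\delta)^\lambda e^{t\Lambda(\lambda)}+Ce^{-t/\alpha}\le C'\eps^{\lambda-\alpha\Lambda(\lambda)},
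\]
where $C'$ does not depend on $z$ or $\eps$.

The annulus $\{\delta\le|z|\le1-\delta\}$ is covered by $O(\eps^{-2})$ such disks. By Fatou's lemma, its intersection with $\Gamma$ almost surely has dimension at most $2-\lambda+\alpha\Lambda(\lambda)$. Let $\alpha\to0$, then $\lambda\to1-\kappa/8$, then $\delta\to0$. The remaining set $\partial\U\cup\{0\}$ has dimension $1$, so $\dim(\Gamma)\le1+\kappa/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::dim}, Lower bound]
Almost surely every non-empty $\gamma_t$ is a simple crosscut of dimension $1+\kappa/8$ \cite{RS05,Bef08}. Conformal maps are locally bi-Lipschitz, so the cut $\eta^0_t$ has the same dimension. By (\ref{eqn::right}), the cut lies in $\partial D^0_{t+}$, and each point of $\partial D^0_{t+}$ is a limit of points of $\partial D^0_s$ as $s\downarrow t$. Hence $\eta^0_t\subset\Gamma$.
\end{proof}

\section{An open question}\label{s.open}

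Lemma~\ref{lem::target} allows two points to be disconnected in two ways: by a single cut, when $I=[0,\tau]$, or by an accumulation of cuts, when $I=[0,\tau)$. The construction works in both cases, and we have not determined whether the second one occurs.

\begin{question}[Disconnection by a single cut]
Are two fixed points of $\U$ almost surely disconnected by a single cut of $\CGE_\kappa$?
\end{question}

\end{document}
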